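\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{lemm}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qb}{\bar{\mathbb{Q}}}
\newcommand{\Pn}[1]{\mathbb{P}^{#1}}
\newcommand{\hc}{\mathsf{H}}
\newcommand{\per}{\mathcal{P}}

\begin{document}
\begin{center}
{\LARGE\bf Hodge cycles of cubic fourfolds and hypergeometric values
through a triple cover}
\footnote{Math. classification: 14C30, 11J89, 33C05}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Movasati and Reiter which relates
the Hodge cycles of the cubic fourfolds $x_1^3+\cdots+x_5^3-x_1-x_2=t$ to
the values of $F(\frac56,\frac16,1|z)$. After blowing up two plane cubics,
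each fourfold is a triple cover of $\Pn2\times\Pn2$ blown up along the
product of these cubics. This gives its periods, and Schneider's theorem on
elliptic periods does the rest. The proof needs no Picard--Fuchs equations,
no vanishing cycles and no case of the Hodge conjecture.
\end{abstract}

{\tiny\tableofcontents}

\section{Introduction}
In 1937 Th. Schneider \cite{sch} proved that the ratio of two independent
periods of an elliptic curve over $\Qb$ is algebraic only when the curve has
complex multiplication ($CM$). H. Shiga and J. Wolfart \cite{sw} studied the
corresponding question for abelian varieties. H. Movasati and S. Reiter
\cite{mr} found a family of cubic fourfolds in which the algebraicity of a
quotient of hypergeometric values is reflected in the number of Hodge cycles.
Their method was carried over to other hypersurfaces by J. Duque Franco
\cite{du}. The purpose of this article is to simplify the proof of their
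theorem.

Let $M_t\subset\Pn5$ and $E_t\subset\Pn2$ be the projective varieties with
affine equations
$$
M_t:\ x_1^3+x_2^3+\cdots+x_5^3-x_1-x_2=t,\qquad
E_t:\ y^2=x^3-3x+2-4z,\qquad z=\frac{27}{16}t^2.
$$
They are smooth exactly when $z\neq0,1$, which we always assume. As for
every smooth cubic fourfold, $H^{4,0}(M_t)=0$ and $H^{3,1}(M_t)$ is spanned
by one class $\omega$ (see \cite{huy}, Chapter 1). For a number field
$k\subset\C$, the space of Hodge cycles with coefficients in $k$ is
\begin{equation}\label{hodge}
\hc_t(k):=\Big\{\delta\in H_4(M_t,k)\ \Big|\ \int_\delta\omega=0\Big\}.
\end{equation}
This is the definition of \cite{mr}, \S2.1; a variant is discussed in
Remark \ref{variant}. Put
$$
F(z):=F(\tfrac56,\tfrac16,1|z)=\sum_{n\geq0}
\frac{(\frac56)_n(\frac16)_n}{n!^2}z^n,\qquad
D(z):=-e^{-\frac56\pi i}\frac{F(z)}{F(1-z)},
$$
where $(a)_n=a(a+1)\cdots(a+n-1)$. The pair $F(z),F(1-z)$ is given by the
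series for $0<z<1$. Elsewhere both functions are continued along one and the
same path in $\C\setminus\{0,1\}$, which may be chosen arbitrarily. We write
$\zeta=e^{2\pi i/3}$, $K=\Q(\zeta)$, and $r\sim s$ if $r/s\in\Qb^*$.

\begin{theo}\label{main}
Let $t\in\Qb$ with $z\neq0,1$, and let $k$ be a number field containing $K$.
\begin{enumerate}
\item If $E_t$ is not $CM$, then $D(z)$ is transcendental and $\hc_t(k)$ has
codimension two in $H_4(M_t,k)$.
\item If $E_t$ is $CM$, then $D(z)$ is algebraic. The codimension of
$\hc_t(k)$ is one if $D(z)\in k$, and two otherwise.
\item We have $D(z)\in K$ if and only if
$$
F(z)\sim\frac{1}{\pi^2}\Gamma(\tfrac13)^3\quad\hbox{and}\quad
F(1-z)\sim\frac{1}{\pi^2}\Gamma(\tfrac13)^3.
$$
Each of these two relations implies the other.
\end{enumerate}
\end{theo}

This is Theorem 1 of \cite{mr}, with three small additions: the transcendence
in part 1, the case $D(z)\notin k$ in part 2, and the last sentence.

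The argument in \cite{mr} starts from a computer calculation of the
Gauss--Manin connection and the decomposition of the Jacobian of a curve of
genus five. It obtains the periods of $M_t$ from joins of vanishing cycles,
and then uses the Abelian Subvariety Theorem. For the ``only if'' half of
part 3 it also uses the Hodge conjecture for cubic fourfolds, the values of
integrals over algebraic cycles and Legendre's relation. The ``if'' half is
not written out there. Our proof works on a single fibre $M_t$ and replaces
all of this by one triple cover, two elementary integrals and one classical
lemma of Schneider. Besides textbook facts on cohomology and elliptic curves,
the only result we quote is the Schneider--Lang criterion.

The ingredients have a history. The triple cover is a variant of the
inductive structure of T. Shioda and T. Katsura \cite{sk}. Their construction
would dominate $M_t$ by a product of two cubic surfaces, whereas we map $M_t$
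onto $\Pn2\times\Pn2$, so that the cohomology of the surfaces never enters.
We claim no novelty for the link between such a fourfold and a product of
elliptic curves. The product is fixed by a symplectic automorphism of the
variety of lines (L. Fu \cite{fu}; see \cite{bgm} for the lattices), and it
occurs in the equivariant derived category (B. Lim \cite{lim}). The two
period formulas of \S\ref{hyp} are classical, and the change of coordinates
in \S\ref{proof} comes from \cite{mr}. Our contribution is the short route
from these ingredients to Theorem \ref{main}.

The article is arranged as follows. In \S\ref{spaces} we recall two
properties of cohomology, and in \S\ref{cover} we construct the triple cover.
Schneider's lemma is proved in \S\ref{schneider}. In \S\ref{hyp} we compute
the periods of $E_t$ and of the Fermat cubic. Theorem \ref{main} is proved in
\S\ref{proof}, and \S\ref{other} treats the other families listed in
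\cite{mr}.

\section{Periods and Hodge cycles}
\subsection{Period spaces}\label{spaces}
For a smooth projective variety $X$ and $\alpha\in H^n(X,\C)$ let
$$
\per(X,\alpha):=\Big\{\int_\delta\alpha\ \Big|\ \delta\in H_n(X,\Q)\Big\}
\subset\C.
$$
If $V,V'$ are $\Q$-subspaces of $\C$, then $V\cdot V'$ denotes the $\Q$-span
of the products $vv'$. We use two standard facts (\cite{voi}, Lemma 7.28 and
Theorem 7.31).
\begin{enumerate}
\item[(a)] If $p:X\to Y$ is a surjective morphism of connected smooth
projective varieties, then $p^*$ is injective on cohomology. Dually, $p_*$ is
surjective on rational homology, so $\per(X,p^*\alpha)=\per(Y,\alpha)$.
\item[(b)] If $X$ is the blow-up of a smooth projective variety $Y$ along a
smooth subvariety $Z$ of codimension $r$, then
$$
H^n(X,\Q)=H^n(Y,\Q)\oplus\bigoplus_{j=1}^{r-1}H^{n-2j}(Z,\Q).
$$
The first summand is embedded by pull-back, and the embedding of
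$H^{n-2j}(Z,\Q)$ shifts Hodge types by $(j,j)$.
\end{enumerate}

\subsection{Cubic fourfolds with separated variables}\label{cover}
\begin{prop}\label{product}
Let $C=\{G(u)=0\}$ and $C'=\{G'(v)=0\}$ be smooth plane cubics, with non-zero
holomorphic $1$-forms $\eta$ and $\eta'$. Let $M\subset\Pn5$ be the smooth
fourfold $G(u)+G'(v)=0$, and let $\omega$ span $H^{3,1}(M)$. Then for some
$c\in\C^*$
$$
\per(M,\omega)=c\,\per(C,\eta)\cdot\per(C',\eta').
$$
\end{prop}

\begin{proof}
The disjoint planes $v=0$ and $u=0$ cut $M$ in $C$ and $C'$. Let $p:X\to M$
be the blow-up of $C\sqcup C'$, and let $Y$ be the blow-up of
$\Pn2\times\Pn2$ along $C\times C'$.

The blow-up of $\Pn5$ along the two planes is the $\Pn1$-bundle over
$\Pn2\times\Pn2$ whose fibre over $([u],[v])$ is the line of points
$[au:bv]$. The variety $X$ is the strict transform of $M$ in this bundle.
Hence over each chart $U=\{u_i=v_j=1\}$ of $\Pn2\times\Pn2$, the varieties
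$X$ and $Y$ are the following hypersurfaces of $U\times\Pn1$:
$$
X:\ a^3G(u)+b^3G'(v)=0,\qquad Y:\ aG(u)+bG'(v)=0.
$$
The maps $[a:b]\mapsto[a^3:b^3]$ commute with the projections to
$\Pn2\times\Pn2$, to which $Y$ is birational, so they agree on overlaps.
They define a surjective morphism $q:X\to Y$ of degree three.

By (b), the blow-up $p$ adds to $H^4(M)$ only $H^2$ and $H^0$ of the two
curves, and these contribute classes of type $(2,2)$. Thus $H^{3,1}(X)$ is
spanned by $p^*\omega$. Again by (b),
$$
H^4(Y,\Q)=H^4(\Pn2\times\Pn2,\Q)\oplus H^2(C\times C',\Q),
$$
and the class $\beta=(0,\eta\wedge\eta')$ has type $(3,1)$. By (a),
$q^*\beta$ is a non-zero element of $H^{3,1}(X)$, so
$p^*\omega=c\,q^*\beta$ with $c\in\C^*$. Using (a) for $p$ and for $q$, we get
$$
\per(M,\omega)=c\,\per(Y,\beta)=c\,\per(C\times C',\eta\wedge\eta').
$$
The K\"unneth formula finishes the proof.
\end{proof}

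\subsection{Schneider's theorem}\label{schneider}
We quote the Schneider--Lang criterion (\cite{lang}, Chapter III, Theorem 1).
\begin{quote}\it
Let $L$ be a number field and let $f_1,\ldots,f_m$ be meromorphic functions
of finite order on $\C$, two of which are algebraically independent. If the
ring $L[f_1,\ldots,f_m]$ is stable under differentiation, then there are only
finitely many points at which all the $f_j$ are holomorphic and take values
in $L$.
\end{quote}
The next lemma goes back to \cite{sch}. We include its usual derivation from
the criterion.

\begin{lemm}\label{sch}
For $j=1,2$ let $A_j$ be an elliptic curve and $\eta_j$ a non-zero
holomorphic $1$-form on it, both defined over $\Qb$, and put
$V_j=\per(A_j,\eta_j)$. Let $\lambda\in\C^*$ satisfy
$V_1\cap\lambda V_2\neq0$. Then $\lambda$ is algebraic if and only if
$V_1=\lambda V_2$.
\end{lemm}

\begin{proof}
Let $\Lambda_j\subset V_j$ be the period lattice of $\eta_j$. If
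$V_1=\lambda V_2$, then $n\lambda\Lambda_2\subset\Lambda_1$ for some integer
$n\geq1$. This gives an isogeny $\phi:A_2\to A_1$ with
$\phi^*\eta_1=n\lambda\eta_2$. An isogeny between elliptic curves over $\Qb$
is defined over $\Qb$, so $\lambda$ is algebraic.

Conversely, let $\lambda$ be algebraic. Replacing $\eta_2$ by $\lambda\eta_2$,
we may assume that $\lambda=1$. Choose $0\neq w\in\Lambda_1\cap\Lambda_2$ and
an integer $N\geq1$ with $w/N\notin\Lambda_1\cup\Lambda_2$. The Weierstrass
function $\wp_j$ of $\Lambda_j$ has finite order and algebraic invariants
$g_2,g_3$, and $\wp_j''=6\wp_j^2-g_2(\Lambda_j)/2$. The values of
$\wp_1,\wp_1',\wp_2,\wp_2'$ at $w/N$ are algebraic, since they are coordinates
of torsion points. The same values are taken at every point of $w/N+\Z w$.
By the criterion, $R(\wp_1,\wp_2)=0$ for some non-zero polynomial $R$.

For $s$ outside a countable set, $s\notin\Lambda_1+\Lambda_2$ and the
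polynomial $R(\wp_1(s),T)$ in $T$ is non-zero. For such an $s$, the function
$\wp_2$ takes only finitely many values on $s+\Lambda_1$. Hence $\Lambda_1$
has finite image in $\C/\Lambda_2$, and $V_1=V_2$.
\end{proof}

\section{Hypergeometric and beta values as periods}\label{hyp}
\subsection{The curve $E_t$}
The following formulas belong to the classical theory of signature six (see
\cite{bbg}).

\begin{lemm}\label{basis}
A $\Q$-basis of $\per(E_t,\frac{dx}{y})$ is given by
$$
w_1=\frac{2\pi i}{\sqrt3}F(z),\qquad w_2=\frac{2\pi}{\sqrt3}F(1-z).
$$
\end{lemm}

\begin{proof}
Write the curve as $E(z):y^2=(x-1)^2(x+2)-4z$. Its cycles can be transported
along any path in $\C\setminus\{0,1\}$, and the corresponding periods are
holomorphic in $z$. For $0<|z|<\frac12$ the series
$$
\frac1y=\sum_{n\geq0}\binom{2n}{n}
\frac{z^n}{(x-1)^{2n+1}(x+2)^{n+1/2}}
$$
converges uniformly on the circle $|x-1|=1$, which therefore lifts to a cycle
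on $E(z)$. Taking residues at $x=1$, we find its period:
$$
\oint\frac{dx}{y}=\frac{2\pi i}{\sqrt3}\sum_{n\geq0}
\frac{(n+\frac12)_{2n}}{27^n\,n!^2}z^n=w_1.
$$
Here we used
$(\frac12)_n(n+\frac12)_{2n}=(\frac12)_{3n}
=27^n(\frac16)_n(\frac12)_n(\frac56)_n$.
By continuation, $w_1$ is a period for $0<z<1$. The isomorphism
$E(1-z)\to E(z)$, $(x,y)\mapsto(-x,iy)$, pulls $\frac{dx}{y}$ back to
$i\frac{dx}{y}$, so $w_2$ is a period as well. At $z=\frac12$ we have
$w_1/w_2=i$, so the two cycles form a basis of rational homology. They remain
a basis under transport. Finally, integration of $\frac{dx}{y}$ is injective
on $H_1(E(z),\Q)$.
\end{proof}

\subsection{The Fermat cubic}
Let $C_F$ be the projective curve $x^3+y^3=1$, with its holomorphic form
$\eta_F=dx/y^2$. The computation below is a special case of the one in
D. Rohrlich's appendix to \cite{gro}.

\begin{lemm}\label{fermat}
We have $\per(C_F,\eta_F)=K\cdot B$, where
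$$
B:=\frac{\Gamma(\frac13)^2}{\Gamma(\frac23)}
=\frac{\sqrt3}{2\pi}\Gamma(\tfrac13)^3.
$$
\end{lemm}

\begin{proof}
The automorphisms $\sigma(x,y)=(\zeta x,y)$ and $\rho(x,y)=(x,\zeta y)$
multiply $\eta_F$ by $\zeta$. So the period space, which has dimension two
over $\Q$, is a line over $K$. Let $\ell$ be the real arc from $(0,1)$ to
$(1,0)$. As $\sigma$ fixes the first point and $\rho$ fixes the second,
$(1-\sigma)(1-\rho)\ell$ is a cycle. Its period is
$(1-\zeta)^2\int_0^1(1-x^3)^{-2/3}dx=\frac13(1-\zeta)^2B$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}
The homogeneous equation of $M_t$ is $G_t+x_3^3+x_4^3+x_5^3=0$, where
$$
G_t=x_1^3+x_2^3-(x_1+x_2)x_0^2-tx_0^3.
$$
In the coordinates $s=x_1+x_2$, $x=s+3tx_0$, $y=\frac92t(x_2-x_1)$ we have
$$
27t^2G_t=sy^2-(x-s)^2(x+2s)+4zs^3.
$$
Hence the curve $G_t=0$ is isomorphic to $E_t$, while
$x_3^3+x_4^3+x_5^3=0$ is isomorphic to $C_F$. With $w_1,w_2$ as in
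Lemma \ref{basis}, put
$$
\tau:=\frac{w_1}{w_2},\qquad
V:=\per(E_t,\tfrac{dx}{y})=w_2(\Q+\Q\tau).
$$
Since $-e^{-\frac56\pi i}=-i\zeta$, we have
\begin{equation}\label{D}
D(z)=-\zeta\tau.
\end{equation}
By Proposition \ref{product} and Lemma \ref{fermat} we can rescale $\omega$
so that
\begin{equation}\label{periods}
\per(M_t,\omega)=K+K\tau.
\end{equation}

\medskip\noindent
{\it Parts 1 and 2.} The $k$-linear map $\delta\mapsto\int_\delta\omega$ on
$H_4(M_t,k)$ has kernel $\hc_t(k)$, and by (\ref{periods}) its image is
$k+k\tau$. So the codimension of $\hc_t(k)$ is one if $\tau\in k$, and two
otherwise. Since $w_1\in V\cap\tau V$, Lemma \ref{sch} shows that $\tau$ is
algebraic if and only if $\tau V=V$. This says that
$\tau^2\in\Q+\Q\tau$, that is, $E_t$ is $CM$. Both parts now follow from
(\ref{D}).

\medskip\noindent
{\it Part 3.} Fix $j\in\{1,2\}$. Apply Lemma \ref{sch} to
$(E_t,\frac{dx}{y})$ and $(C_F,\eta_F)$ with $\lambda=w_j/B$. Its hypothesis
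holds because $\lambda\per(C_F,\eta_F)=Kw_j$ contains $w_j\in V$. We obtain
$$
w_j\sim B\iff V=Kw_j\iff\tau\in K\iff D(z)\in K.
$$
As $w_1\sim\pi F(z)$, $w_2\sim\pi F(1-z)$ and $B\sim\Gamma(\frac13)^3/\pi$,
the cases $j=1$ and $j=2$ are the two relations of the theorem. \qed

\begin{rem}\label{variant}
The introduction of \cite{mr} also describes $\hc_t(k)$ as
$H^{2,2}\cap H^4(M_t,k)$. Under Poincar\'e duality this adds the condition
$\int_\delta\bar\omega=0$ to (\ref{hodge}), which makes a difference when $k$
is not real. That space never has codimension one, so the theorem must be read
with (\ref{hodge}), as in its original proof. The other reading simply doubles
the codimensions. Indeed, by (\ref{periods}) the image of $H_4(M_t,k)$ under
$\delta\mapsto(\int_\delta\omega,\int_\delta\bar\omega)$ is the $k$-span of
the pairs $(r,\bar r)$ with $r\in K+K\tau$. This span is
$(k+k\tau)\oplus(k+k\bar\tau)$. Moreover $\tau\in k$ if and only if
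$\bar\tau\in k$, because either condition forces $\tau$ to be imaginary
quadratic.
\end{rem}

\section{Further examples}\label{other}
The count of Hodge cycles did not use the particular form of $G_t$.

\begin{coro}
Let $g\in\Qb[x_1,x_2]$ define a smooth projective cubic curve $C$, and let
$M\subset\Pn5$ be the closure of $g+x_3^3+x_4^3+x_5^3=0$. For a number field
$k\supset K$, the Hodge cycles in $H_4(M,k)$ have codimension one if $C$ has
$CM$ by an imaginary quadratic subfield of $k$, and codimension two otherwise.
\end{coro}

\begin{proof}
Let $\tau$ be the ratio of two independent periods of $C$. As in
\S\ref{proof}, the codimension is $\dim_k(k+k\tau)$, and $\tau$ is algebraic
exactly when $C$ is $CM$. In that case the $CM$ field is $\Q(\tau)$.
\end{proof}

This applies to the smooth fibres over $\Qb$ of all five families in the last
section of \cite{mr}. They correspond to $g=x_1^3+x_2^3-h-t$, where $h$ is one
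of
$$
x_1x_2,\quad x_1^2+x_2^2,\quad x_1^2+x_1x_2,\quad x_1^2+x_1,\quad x_1+x_1x_2.
$$

\begin{thebibliography}{99}
\bibitem{bbg} B. C. Berndt, S. Bhargava and F. G. Garvan.
Ramanujan's theories of elliptic functions to alternative bases.
{\em Trans. Amer. Math. Soc.}, 347:4163--4244, 1995.

\bibitem{bgm} S. Billi, A. Grossi and L. Marquand.
Cubic fourfolds with a symplectic automorphism of prime order.
arXiv:2501.03869.

\bibitem{du} J. Duque Franco.
Periods of Hodge cycles and special values of the Gauss' hypergeometric
function. arXiv:2010.00707.

\bibitem{fu} L. Fu.
Classification of polarized symplectic automorphisms of Fano varieties of
cubic fourfolds. {\em Glasgow Math. J.}, 58:17--37, 2016.

\bibitem{gro} B. H. Gross.
On the periods of abelian integrals and a formula of Chowla and Selberg, with
an appendix by D. E. Rohrlich. {\em Invent. Math.}, 45:193--211, 1978.

\bibitem{huy} D. Huybrechts.
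{\em The geometry of cubic hypersurfaces}. Cambridge University Press, 2023.

\bibitem{lang} S. Lang.
{\em Introduction to transcendental numbers}. Addison-Wesley, 1966.

\bibitem{lim} B. Lim.
Equivariant derived categories associated to a sum of two potentials.
{\em J. Geom. Phys.}, 160, 2021.

\bibitem{mr} H. Movasati and S. Reiter.
Hypergeometric series and Hodge cycles of four dimensional cubic
hypersurfaces. {\em Int. J. Number Theory}, 2:397--416, 2006.
arXiv:math/0507436.

\bibitem{sch} Th. Schneider.
Arithmetische Untersuchungen elliptischer Integrale.
{\em Math. Ann.}, 113:1--13, 1937.

\bibitem{sw} H. Shiga and J. Wolfart.
Criteria for complex multiplication and transcendence properties of
automorphic functions. {\em J. Reine Angew. Math.}, 463:1--25, 1995.

\bibitem{sk} T. Shioda and T. Katsura.
On Fermat varieties. {\em T\^ohoku Math. J.}, 31:97--115, 1979.

\bibitem{voi} C. Voisin.
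{\em Hodge theory and complex algebraic geometry I}.
Cambridge University Press, 2002.
\end{thebibliography}
\end{document}
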